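\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{remark}[theo]{Remark}
\newtheorem{assumptions}[theo]{Hypotheses}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\Per{\mathrm{Per}}
\def\dist{\mathrm{dist}}

\title{Domain formation in membranes\\ below, at, and above the onset of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rafts in biomembranes can be modeled by a Modica--Mortola energy with a negative nonlocal term, which comes from the coupling of composition and curvature. Fonseca, Hayrapetyan, Leoni and Zwicknagl proved that this energy $\Gamma$-converges to a multiple of the perimeter if a parameter $q$ is small and the potential grows quadratically.

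We determine the optimal range of $q$, for a class of potentials that includes the quartic one. There is a threshold $q_c\in(0,1)$, independent of the domain, such that the $\Gamma$-limit is a positive multiple of the perimeter for $q<q_c$ and equals $-\infty$ on all two-phase states for $q>q_c$. On rectangular domains the perimeter limit also holds at $q=q_c$. We then show that the problem does not reduce to one dimension. For every $q\in(0,1)$ there are smooth even potentials with $q<q_c$ for which a modulated interface costs less than every one-dimensional profile, and there are others for which $q_c$ depends on the dimension.
\end{abstract}

\section{Introduction}

The lipids, proteins and cholesterol of a cell membrane can gather in small domains known as rafts. One proposed mechanism is a coupling between the composition of the membrane and its curvature, regulated by the surface tension \cite{SA,KSA}. An almost flat membrane of size $L$, with composition $u$ and height $h$, is assigned the energy
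\[
\int\Big(f(u)+\frac b2|\nabla u|^2+\frac\sigma2|\nabla h|^2+\frac\kappa2(\Delta h)^2+\Lambda u\Delta h\Big)dx ,
\]
where $f$ is a quartic double-well potential. Eliminating $h$ and rescaling as in \cite[Appendix]{FHLZ} leads to
\begin{equation}\label{main}
\cF_\eps[u]:=\frac1\eps\int_\Omega\Big(W(u)-u^2+(1-q)\eps^2|\nabla u|^2+u(\mathbf 1-\eps^2\Delta)^{-1}u\Big)dx .
\end{equation}
Here $\eps^2=\kappa/(L^2\sigma)$, $q=1-b\sigma/\Lambda^2<1$, and the Laplacian carries Neumann conditions. On a mode of wave number $\xi/\eps$, the quadratic part of the integrand acts as multiplication by
\begin{equation}\label{symbol}
a_q(\xi):=(1-q)\xi^2-\frac{\xi^2}{1+\xi^2}.
\end{equation}
For $q>0$ this is negative on a band of wave numbers. Lowering the tension thus favors oscillations of length $\eps$, and only $W$ opposes them.

Fonseca, Hayrapetyan, Leoni and Zwicknagl \cite{FHLZ} proved that $\cF_\eps$ $\Gamma$-converges to a multiple of the perimeter for $0<q<\bar q$. Their $\bar q=\bar q(W,\Omega)$ is an unspecified small number, $\Omega$ is of class $C^2$, and $W''$ is bounded, which excludes the quartic potential. They asked what happens as $q$ increases.

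We answer this question in terms of a constant $q_c$ that depends only on $W$ and on the dimension. Below $q_c$ the limit is a perimeter and there are no rafts. Above $q_c$ the minimal energy tends to $-\infty$ at least as fast as $-c/\eps$, and states of low energy oscillate on the scale $\eps$. At $q_c$ our coercivity estimate is lost, but on rectangular domains we still obtain the perimeter limit, and its coefficient can be strictly positive. We also show that the coefficient is given by the one-dimensional problem for all potentials if and only if $q\le0$. One case is not settled here, namely the lower bound at the single value $q=q_c$ on domains that are not rectangular (see Remark \ref{open}).

\section{Preliminaries, Notation, and Statement of Results}

We use $\Gamma$-convergence in $L^2(\Omega)$, along arbitrary sequences $\eps_n\to0^+$; see \cite{DM}.

The analysis of \cite{FHLZ} was complemented by Ginster, Hayrapetyan, Pe\v si\'c and Zwicknagl \cite{GHPZ}, who obtained perimeter limits for \eqref{main} and for a local approximation in a regime without patterns. Scaling laws in one dimension are proved in \cite{GPZ}, where the identification of critical parameters is left open. For a sharp interface version of \eqref{main} on the torus, Brazke, Kn\"upfer and Marciniak-Czochra \cite{BKM} found the threshold and the $\Gamma$-limit up to it, the limit being zero at the threshold; see also \cite{MW}. They point out that their method does not apply to \eqref{main}. The local approximation is studied in \cite{CDFL,CSZ,MPT}. Our definition of $q_c$ is modeled on a quotient that Cicalese, Spadaro and Zeppieri \cite{CSZ} conjectured to give the threshold of that model in one dimension.

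A \emph{box} is a product of bounded open intervals in some orthonormal frame. Throughout, $\Omega\subset\R^d$, $d\ge2$, is a box or a bounded open set of class $C^1$. We assume $q<1$ and write $\alpha:=1-q$.

\begin{assumptions}\label{hyp}
$W:\R\to[0,\infty)$ is continuous, and there are $c_w,C_w>0$ such that
\begin{enumerate}
\item $W(\pm1)=0$ and $W(s)\ge c_w(|s|-1)^2$ for all $s$;
\item $W(ts)\le C_w(1+W(s))$ for all $s\in\R$ and $t\in[0,1]$.
\end{enumerate}
\end{assumptions}

These are in force from now on. They hold for the potentials of \cite{FHLZ} and for $W(s)=c_w(s^2-1)^2$. We call $W$ \emph{regular} if, in addition, $W\in C^\infty$ and $W''$ is bounded. Then $|W'|^2\le2\|W''\|_\infty W$, so regular potentials satisfy all the hypotheses of \cite{FHLZ}. Condition 2 gives
\begin{equation}\label{conv}
W(ts+(1-t)s')\le C(1+W(s))\qquad\text{for } s\in\R,\ |s'|\le1,\ t\in[0,1].
\end{equation}

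For a bounded open set $A$ and $u\in H^1(A)$ let
\begin{align}
\cN_\eps[u;A]&:=\min_{v\in H^1(A)}\int_A\Big(\frac{(u-v)^2}\eps+\eps|\nabla v|^2\Big)dx,\label{Ndef}\\
\cF_\eps[u;A]&:=\int_A\Big(\frac{W(u)}\eps+\alpha\eps|\nabla u|^2\Big)dx-\cN_\eps[u;A],\qquad
\cA_\eps[u;A]:=\int_A\Big(\frac{W(u)}\eps+\eps|\nabla u|^2\Big)dx.\nonumber
\end{align}
We omit $A$ when $A=\Omega$. The minimizer in \eqref{Ndef} is $v=(\mathbf 1-\eps^2\Delta)^{-1}u$ and the minimum is $\eps^{-1}\int_Au(u-v)\,dx$, so this agrees with \eqref{main}. We set $\cF_\eps:=+\infty$ on $L^2(\Omega)\setminus H^1(\Omega)$.

The functionals are invariant under rigid motions, and $\cF_\eps[u(\cdot/\eps);\eps A]=\eps^{d-1}\cF_1[u;A]$. From \eqref{Ndef},
\begin{equation}\label{sub}
0\le\cN_\eps[u;A]\le\eps\int_A|\nabla u|^2dx,\qquad \cF_\eps[u;A]\le\sum_j\cF_\eps[u;A_j],
\end{equation}
whenever finitely many disjoint open sets $A_j\subset A$ cover $A$ up to a null set.

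A function $u$ on a box $B$ extends by repeated even reflection to a periodic function on $\R^d$. The extension of $v$ then solves $v-\eps^2\Delta v=u$ in $\R^d$. Hence a box made of $j$ copies of $B$ has energy $j\cF_\eps[u;B]$. If $u_i$ are the coefficients of $u$ in the orthonormal cosine basis of $B$, with Neumann eigenvalues $\xi_i^2$, then
\begin{equation}\label{spec}
\cF_1[u;B]=\int_BW(u)\,dx+\sum_ia_q(\xi_i)u_i^2 .
\end{equation}

\begin{definition}
For $d\ge1$ let
\[
q_c=q_c(d):=\inf\frac{\int_B(W(u)+|\nabla u|^2)\,dx-\cN_1[u;B]}{\int_B|\nabla u|^2dx},
\]
where $B\subset\R^d$ is any box and $u\in H^1(B)$ is not constant. For $q\le q_c$ let
\[
m_d(q):=\inf\Big\{\frac{\cF_1[u;B]}{|B'|}:\ B=B'\times(-T,T),\ u\in H^1(B),\ u(\cdot,\pm T)=\pm1\Big\},
\]
where $T>0$ and $B'\subset\R^{d-1}$ is any box, with $|B'|:=1$ if $d=1$.
\end{definition}

\begin{proposition}\label{const}
We have $c(d)\min\{1,\sqrt{c_w}\}\le q_c<1$ for some $c(d)>0$. Moreover, $0<m_d(q)<\infty$ for $q<q_c$, and $0\le m_d(q_c)<\infty$.
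\end{proposition}

\begin{theo}[Compactness]\label{cpt}
Let $q<q_c$. There is $c>0$ such that $\cF_\eps\ge c\cA_\eps$ on $H^1(\Omega)$ for all small $\eps$. If $\eps_n\to0^+$ and $\sup_n\cF_{\eps_n}[u_n]<\infty$, then a subsequence of $\{u_n\}$ converges in $L^2(\Omega)$ to some $u\in BV(\Omega;\{-1,1\})$.
\end{theo}

\begin{theo}\label{gamma}
Let $X:=L^2(\Omega;\{-1,1\})$.
\begin{enumerate}
\item If $q<q_c$, then $\cF_\eps$ $\Gamma$-converges to
\[
\cF[u]:=\begin{cases}m_d(q)\,\Per_\Omega(\{u=1\})&\text{if }u\in X,\\ +\infty&\text{otherwise.}\end{cases}
\]
\item If $\Omega$ is a box, the same holds for $q=q_c$, with the convention $0\cdot\infty=0$.
\item If $q>q_c$, then the $\Gamma$-limit is $-\infty$ on $X$ and $+\infty$ elsewhere. Moreover, $\inf\cF_\eps\le-c/\eps$ for some $c>0$ and all small $\eps$, and no sequence with $\cF_{\eps_n}[u_n]\le-c/\eps_n$ has a subsequence converging in $L^2(\Omega)$.
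\end{enumerate}
\end{theo}

Since $\Gamma$-limits are unique, $m_d(q)$ equals the constant of \cite{FHLZ} whenever their theorem applies.

Testing with functions of fewer variables gives $q_c(d+1)\le q_c(d)$ and $m_{d+1}\le m_d$. For the Modica--Mortola energy the surface density does not depend on $d$. Here the situation is different.

\begin{theo}\label{dim}
\mbox{}
\begin{enumerate}
\item If $q\le0$, then $m_d(q)=m_1(q)$ for every $W$ and $d$.
\item For every $q\in(0,1)$ there is an even regular $W$ such that $q<q_c(d)$ and $0<m_d(q)<m_1(q)$ for all $d\ge2$.
\item For every $q\in(0,1)$ there is an even regular $W$ such that $q_c(d)<q<q_c(1)$ for all $d\ge2$.
\end{enumerate}
\end{theo}

For potentials with a high barrier the threshold can be computed. Let
\[
\beta(s):=\chi_{(-1/2,1/2)}(s)+(|s|-2)_+^2 .
\]

\begin{proposition}\label{explicit}
For every $c\in(0,1)$ there is $M>0$ with the following property. If $W(s)\ge c(|s|-1)^2+M\beta(s)$ for all $s$, and $W(s)/(s-1)^2\to c$ as $s\to1$, then $q_c(d)=2\sqrt c-c$ and $m_d(q_c)\ge1$ for all $d$.
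\end{proposition}

\section{Compactness}

By the definition of $q_c$ and scaling, every box $B$ satisfies
\begin{equation}\label{box}
\cF_\eps[u;B]\ge(q_c-q)\,\eps\int_B|\nabla u|^2dx .
\end{equation}
By \eqref{sub}, every $A$ satisfies
\begin{equation}\label{Wb}
\cA_\eps[u;A]\le\cF_\eps[u;A]+(1+|q|)\,\eps\int_A|\nabla u|^2dx .
\end{equation}

\begin{proof}[Proof of Proposition \ref{const}]
The lower bound is an interpolation inequality in the spirit of \cite{CDFL,CSZ}. Extend $u\in H^1(B)$ by reflection, and let $v:=(\mathbf 1-\Delta)^{-1}u$ and $R:=|\nabla u-\nabla v|^2+|\nabla^2v|^2$. Fourier expansion gives $\int_BR=\int_B|\nabla u|^2-\cN_1[u;B]$.

Let $Q$ be a cube of side $L\ge1$. Let $\ell$ be the affine function with the same mean as $u$ on $Q$, and with gradient $p$ equal to the mean of $\nabla u$. Poincar\'e's inequality yields
\[
\int_Q|\nabla u-p|^2\le CL^2\int_QR,\qquad \int_Q|u-\ell|^2\le CL^4\int_QR .
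\]
On each segment of $Q$ parallel to the $i$-th axis, $||\ell|-1|\ge L|p_i|/8$ on at least half of the length. Hence
\[
L^2|p|^2|Q|\le C\int_Q(|\ell|-1)^2\le C\int_Q\big(c_w^{-1}W(u)+L^4R\big).
\]
It follows that $\int_Q|\nabla u|^2\le C(d)\int_Q(L^{-2}c_w^{-1}W(u)+L^2R)$. We average over the translates of $Q$ and take $L=\max\{1,c_w^{-1/4}\}$ to obtain the lower bound on $q_c$.

Next, choose a smooth $1$-periodic function $\vartheta$ of mean zero with $\int_0^1W(\vartheta)<\int_0^1\vartheta^2$. On the unit cube $Q$ the functions $u_j(x):=\vartheta(jx_1)$ tend weakly to zero, so $\cN_1[u_j;Q]\to\int_0^1\vartheta^2$. Thus $\int_QW(u_j)<\cN_1[u_j;Q]$ for large $j$, and $q_c<1$.

Clearly $m_d(q)<\infty$, and $m_d(q_c)\ge0$ by \eqref{box}. If $q<q_c$, then \eqref{box} and \eqref{Wb} give $\cF_1\ge c\cA_1$ on boxes, whence $m_d(q)\ge2c\int_{-1}^1\sqrt W\,ds>0$.
\end{proof}

Given $u\in H^1(\Omega)$, let $v$ be the minimizer for $\cN_\eps[u;\Omega]$, and define
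\[
n_\eps:=\frac{(u-v)^2}\eps+\eps|\nabla v|^2,\qquad f_\eps:=\frac{W(u)}\eps+\alpha\eps|\nabla u|^2-n_\eps .
\]
Then $\int_\Omega n_\eps=\cN_\eps[u]$, $\int_\Omega f_\eps=\cF_\eps[u]$, and $\int_\Omega|f_\eps|\le C\cA_\eps[u]$. The next result bounds the cost of cutting out a subdomain by $n_\eps$ alone. This is what will allow us to reach $q=q_c$.

\begin{proposition}\label{cut}
Let $A\subset\Omega$ be open and $S:=\{x\in A:\dist(x,\Omega\setminus A)<\eps\}$. Then
\[
\int_Af_\eps\,dx\ge\cF_\eps[u;A]-3\int_Sn_\eps\,dx .
\]
\end{proposition}

\begin{proof}
Let $v_A$ be the minimizer for $\cN_\eps[u;A]$ and $z:=v-v_A$. For $\varphi\in H^1(A)$ set
\[
\|\varphi\|^2:=\int_A\Big(\frac{\varphi^2}\eps+\eps|\nabla\varphi|^2\Big)dx,\qquad
\ell(\varphi):=\int_A\Big(\frac{(v-u)\varphi}\eps+\eps\nabla v\cdot\nabla\varphi\Big)dx .
\]
The Euler--Lagrange equation of $v_A$ gives $\int_An_\eps-\cN_\eps[u;A]=\|z\|^2=\ell(z)$. Let $\zeta:=\min\{1,\dist(\cdot,\Omega\setminus A)/\eps\}$. The extension of $\zeta z$ by zero lies in $H^1(\Omega)$, so $\ell(\zeta z)=0$ by the equation of $v$. Since $1-\zeta$ vanishes in $A\setminus S$,
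\[
\|z\|^2=\ell((1-\zeta)z)\le\Big(\int_Sn_\eps\Big)^{1/2}\|(1-\zeta)z\|\le\Big(3\int_Sn_\eps\Big)^{1/2}\|z\| .\qedhere
\]
\end{proof}

We write $Q_r:=(-r/2,r/2)^d$.

\begin{proposition}\label{weight}
Let $\Omega$ be of class $C^1$, $q<q_c$, $\theta:=(q_c-q)/2$, and $0\le\psi\in C^1(\R^d)$. There is $C$ such that, for all small $\eps$ and all $u$ with $\cA_\eps[u]<\infty$,
\[
\int_\Omega\psi f_\eps\,dx\ge\theta\eps\int_\Omega\psi|\nabla u|^2dx-C\sqrt\eps\,\cA_\eps[u].
\]
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. By a partition of unity we may assume that $\Omega$ coincides with $\Phi(H)$ in a neighborhood of the support of $\psi$. Here either $H=\R^d$ and $\Phi$ is the identity, or, after a rigid motion, $H=\{y_d>0\}$ and $\Phi(y)=(y',y_d+g(y'))$ with $g\in C^1$ and $|\nabla g|\le\eta$.

The map $\Phi$ preserves volume and changes $|\nabla\varphi|^2$ by a factor between $1-3\eta$ and $1+3\eta$. Let $B\subset H$ be a box with $\Phi(B)\subset\Omega$, and let $\tilde u:=u\circ\Phi$. Then $\cN_\eps[u;\Phi(B)]\le(1+3\eta)\cN_\eps[\tilde u;B]$. By \eqref{sub} and \eqref{box}, if $\eta$ is small in terms of $q$ and $q_c$,
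\[
\cF_\eps[u;\Phi(B)]\ge\cF_\eps[\tilde u;B]-3\eta(1+\alpha)\eps\int_B|\nabla\tilde u|^2\ge\theta\eps\int_{\Phi(B)}|\nabla u|^2 .
\]
Take $r:=\sqrt\eps$ and $A_y:=\Phi((y+Q_r)\cap H)$, for $y$ with $\psi(\Phi(y))\neq0$. Proposition \ref{cut} gives
\[
\int_{A_y}(f_\eps-\theta\eps|\nabla u|^2)\,dx\ge-3\int_{S_y}n_\eps\,dx,
\]
where $\Phi^{-1}(S_y)$ lies within distance $2\eps$ of $\partial(y+Q_r)$. Multiply by $r^{-d}\psi(\Phi(y))$ and integrate over $y\in\R^d$. By Fubini's theorem, a point $x\in\Omega$ receives the weight $\psi(x)+O(r)$ on the left and a weight $O(\eps/r)$ on the right. Both errors are bounded by $C\sqrt\eps\,\cA_\eps[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
The bound $\cF_\eps\ge c\cA_\eps$ follows from \eqref{Wb}, combined with \eqref{box} if $\Omega$ is a box and with Proposition \ref{weight} for $\psi=1$ otherwise. A sequence with bounded Modica--Mortola energy has a subsequence converging in $L^1(\Omega)$ to some $u\in BV(\Omega;\{-1,1\})$, see \cite{M,FT}. Since $\int_\Omega(|u_n|-1)^2dx\le C\eps_n$, it also converges in $L^2(\Omega)$.
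\end{proof}

\section{Slicing Propositions}

We use De Giorgi's idea of averaging over the position of a cut. For a box $B$ centered at the origin let $\rho_B:=\chi_B/|B|$.

\begin{proposition}\label{avg}
Let $u\in H^1(\Omega)$ have finite energy, and let all sides of $B$ have length at least $r$. There is $R\ge0$ with $\|R\|_{L^1}\le6d\,\eps\,\cN_\eps[u]/r$ such that
\[
(f_\eps*\rho_B)(x)\ge\frac{\cF_\eps[u;x+B]}{|B|}-R(x)\qquad\text{whenever }x+B\subset\Omega .
\]
\end{proposition}

\begin{proof}
The set $S:=\{x\in B:\dist(x,\partial B)<\eps\}$ has measure at most $2d\eps|B|/r$. Apply Proposition \ref{cut} to $x+B$, and take $R:=3|B|^{-1}(n_\eps\chi_\Omega)*\chi_S$.
\end{proof}

The second proposition says that a box joining the two phases carries at least the energy $m_d(q)$ per unit cross section, however thin it is.

\begin{proposition}\label{tube}
Let $q\le q_c$ and $\eta>0$. There is $C_\eta$ with the following property. Let $B=B'\times(-t,t)$ be a box, $L_+:=B'\times(t,t+\eps)$, $L_-:=B'\times(-t-\eps,-t)$, and $s_0\in\{-1,1\}$. Then every $u\in H^1(B'\times(-t-\eps,t+\eps))$ satisfies
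\[
\frac{\cF_\eps[u;B]}{|B'|}\ge m_d(q)-\eta-C_\eta\sum_\pm\frac1{|L_\pm|}\int_{L_\pm}\big(W(u)+\eps^2|\nabla u|^2+|u\mp s_0|^2\big)dx .
\]
\end{proposition}

\begin{proof}
Let $\tilde u:=u$ in $B$ and $\tilde u:=\zeta u\pm(1-\zeta)s_0$ in $L_\pm$, where $\zeta:=(t+\eps-|x_d|)/\eps$. After scaling, and a reflection in $x_d$ if $s_0=-1$, the function $\tilde u$ is admissible for $m_d(q)$. By \eqref{sub},
\[
m_d(q)|B'|\le\cF_\eps[u;B]+\frac1\eps\sum_\pm\int_{L_\pm}\big(W(\tilde u)+\alpha\eps^2|\nabla\tilde u|^2\big)dx .
\]
In $L_\pm$ we have $\eps^2|\nabla\tilde u|^2\le2\eps^2|\nabla u|^2+2|u\mp s_0|^2$. We also have $W(\tilde u)\le\eta/2+C_\eta(W(u)+|u\mp s_0|^2)$, by continuity where $|u\mp s_0|$ is small and by \eqref{conv} elsewhere. Since $|L_\pm|=\eps|B'|$, the claim follows.
\end{proof}

\section{Proof of the Liminf Inequality}\label{liminf}

Let $\eps_n\to0^+$ and $u_n\to u$ in $L^2(\Omega)$. Passing to a subsequence, we may assume that the energies $\cF_{\eps_n}[u_n]$ are finite and converge to some $E\in[-\infty,\infty)$. Let $f_n$ denote the density $f_{\eps_n}$ of $u_n$.

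\medskip\noindent\emph{Step 1. The limit lies in $X$.} Here $q<1$ is arbitrary. For every $\varphi\in H^1(\Omega)$,
\[
\eps_n\cN_{\eps_n}[u_n]\le\|u_n-\varphi\|_{L^2}^2+\eps_n^2\|\nabla\varphi\|_{L^2}^2 .
\]
Letting $n\to\infty$ and then $\varphi\to u$ in $L^2(\Omega)$, we get
\begin{equation}\label{N0}
\eps_n\cN_{\eps_n}[u_n]\to0 .
\end{equation}
Since $\alpha>0$ and the energies are bounded from above,
\begin{equation}\label{h0}
\int_\Omega\big(W(u_n)+\eps_n^2|\nabla u_n|^2\big)dx\to0 .
\end{equation}
In particular $u\in X$. Thus the $\Gamma$-limit is $+\infty$ outside $X$ in all three parts of Theorem \ref{gamma}.

\medskip\noindent\emph{Step 2. A nonnegative limit measure.} From now on we are in case 1 or 2 of the theorem. Let $r_n:=(\eps_n+\eps_n\cN_{\eps_n}[u_n])^{1/2}$. By \eqref{N0}, both $r_n$ and $\eps_n\cN_{\eps_n}[u_n]/r_n$ tend to zero. So the error $R$ in Proposition \ref{avg} tends to zero in $L^1$ for boxes with sides at least $r_n$.

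Let $g_n:=f_n*\rho_{Q_{r_n}}$. By \eqref{box}, the negative part $g_n^-$ tends to zero in $L^1_{\rm loc}(\Omega)$. We claim that
\begin{equation}\label{mass}
\limsup_{n\to\infty}\int_\Omega\phi g_n\,dx\le E\qquad\text{for all }\phi\in C_c^1(\Omega;[0,1]).
\end{equation}

If $\Omega$ is a box, we take its faces parallel to those of $Q_{r_n}$ and extend $u_n$ and $f_n$ by reflection. Proposition \ref{avg}, applied in the box made of $\Omega$ and its adjacent copies, gives $g_n^-\to0$ in $L^1(\Omega)$. By symmetry and periodicity, $\int_\Omega g_n=\int_\Omega f_n=\cF_{\eps_n}[u_n]$, and \eqref{mass} follows.

If $\Omega$ is of class $C^1$ and $q<q_c$, then $\cA_{\eps_n}[u_n]$ is bounded by Theorem \ref{cpt}. Hence $\{f_n\}$ is bounded in $L^1(\Omega)$ and $\int\phi g_n=\int\phi f_n+o(1)$. Proposition \ref{weight} with $\psi=1-\phi$ now gives \eqref{mass}.

Consequently $\{g_n\}$ is bounded in $L^1_{\rm loc}(\Omega)$. A subsequence converges locally weakly$^*$ to a Radon measure $\lambda\ge0$ with $\lambda(\Omega)\le E$.

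\medskip\noindent\emph{Step 3. Thin boxes.} Write $m:=m_d(q)$. Fix a unit vector $\nu$, a function $0\le\phi\in C_c(\Omega)$, and a compact neighborhood $K\subset\Omega$ of its support. Fix $\eta>0$ and $0<t<\dist(K,\partial\Omega)$. Let $Z_n$ be a box centered at the origin, of length $2t$ in the direction $\nu$, whose other sides have length $r_n$. Set
\[
D:=\{x\in K:\ u(x+t\nu)\ne u(x-t\nu)\}.
\]
For $x\in D$ we apply Proposition \ref{tube} to $x+Z_n$ with $s_0=u(x+t\nu)$. The end layers of $Z_n$ shrink to the points $\pm t\nu$. By \eqref{h0}, for each fixed $s_0$ the averages in that proposition converge in $L^1(K)$, as functions of $x$, to $|u(x\pm t\nu)\mp s_0|^2$. For our choice of $s_0$ these limits vanish. For $x\in K\setminus D$ we use \eqref{box} instead. Together with Proposition \ref{avg}, this yields
\[
f_n*\rho_{Z_n}\ge\frac{m-\eta}{2t}\,\chi_D-R_n\quad\text{in }K,\qquad R_n\to0\text{ in }L^1(K).
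\]
Therefore
\[
\int(\phi*\rho_{Z_n})\,g_n\,dx=\int(\phi*\rho_{Q_{r_n}})(f_n*\rho_{Z_n})\,dx\ge\frac{m-\eta}{2t}\int_D\phi\,dx-o(1).
\]
The functions $\phi*\rho_{Z_n}$ converge uniformly to $\phi_t:=\frac1{2t}\int_{-t}^t\phi(\cdot+s\nu)\,ds$. Letting $n\to\infty$ and then $\eta\to0$, we find
\[
\int\phi_t\,d\lambda\ge\frac m2\int\phi(x)\,\frac{|u(x+t\nu)-u(x-t\nu)|}{2t}\,dx .
\]
Take $\phi=|\psi|$ with $\psi\in C_c^1(\Omega)$ and let $t\to0$. This gives
\[
\frac m2\Big|\int_\Omega u\,\partial_\nu\psi\,dx\Big|\le\int_\Omega|\psi|\,d\lambda .
\]
If $m>0$, it follows that $u\in BV(\Omega)$ and $\frac m2|\nu\cdot Du|\le\lambda$ for every $\nu$. Comparing densities with respect to $|Du|$ for a countable dense set of directions, we obtain $\frac m2|Du|\le\lambda$. Thus $m\,\Per_\Omega(\{u=1\})\le\lambda(\Omega)\le E$. If $m=0$, the assertion is $E\ge0$, which was shown in Step 2. \qed

\begin{remark}\label{open}
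For $q=q_c$ and $\Omega$ of class $C^1$, the only missing point is \eqref{mass}. We have not excluded that negative energy concentrates at a curved boundary.
\end{remark}

\section{Proof of the Limsup Inequality}

The upper $\Gamma$-limit is lower semicontinuous. Every set of finite perimeter in $\Omega$ is an $L^1$-limit of polyhedral sets $P$ with $\cH^{d-1}(\partial P\cap\partial\Omega)=0$, with convergence of the perimeters (see \cite[Remark 3.43]{AFP} and \cite[Section 6]{FHLZ}). These sets also give a dense subset of $X$. Hence it suffices to treat $u=\chi_P-\chi_{\Omega\setminus P}$ for such $P$.

Let $\varphi_\eps$ be the truncation at $\pm1$ of $\eps^{-1}$ times the signed distance to $\partial P$, positive in $P$. Then $\varphi_\eps\to u$ in $L^2(\Omega)$ and $\cA_\eps[\varphi_\eps]\le C$.

\medskip\noindent\emph{Step 1. The case $q\le q_c$.} We adapt the polyhedral construction of \cite{CDFL,FHLZ}. Fix $\eta,\delta>0$, and choose an admissible $w$ on $B=B'\times(-T,T)$ with $\cF_1[w;B]\le(m_d(q)+\eta)|B'|$. Extend $w$ by $\pm1$ for $\pm x_d>T$, and by reflection in $x'$. By \eqref{sub} we may assume $T\ge1$.

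Choose finitely many disjoint closed $(d-1)$-dimensional cubes $K_i\subset\Omega$, each in the relative interior of a face of $P$, with $\cH^{d-1}(\Omega\cap\partial P\setminus\bigcup_iK_i)<\delta$. Choose $\zeta_i\in C_c^\infty(\Omega;[0,1])$ with disjoint supports, such that $\zeta_i=1$ near $K_i$ and $P$ coincides with a half-space near the support of $\zeta_i$. Let $R_i$ be a rigid motion taking that half-space to $\{x_d>0\}$. Define
\[
w_i(x):=w(R_ix/\eps),\qquad u_\eps:=\varphi_\eps+\sum_i\zeta_i(w_i-\varphi_\eps).
\]
Then $u_\eps\to u$ in $L^2(\Omega)$.

We call the preimages under $R_i$ of the reflected copies of $\eps B$ the cells of $w_i$. For small $\eps$ we have $u_\eps=w_i$ on each cell of $w_i$ that meets $K_i$, so such a cell has energy $\eps^{d-1}\cF_1[w;B]$. There are $(\cH^{d-1}(K_i)+o(1))/(\eps^{d-1}|B'|)$ of them.

Let $U$ be the interior of the rest of $\Omega$. In $U$ the integrand of $\cA_\eps[u_\eps]$ vanishes outside a $C\eps$-neighborhood of $\partial P\setminus\bigcup_iK_i$. By \eqref{conv} and the bound $w^2\le C(1+W(w))$, for small $\eps$ it is at most
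\[
\frac C\eps+C\sum_i\chi_{\operatorname{supp}\zeta_i}\Big(\frac{W(w_i)}\eps+\eps|\nabla w_i|^2\Big).
\]
Each cell contributes at most $C(w)\eps^{d-1}$, and so $\limsup_{\eps\to0}\cA_\eps[u_\eps;U]\le C(w)\delta$. By \eqref{sub},
\[
\limsup_{\eps\to0}\cF_\eps[u_\eps]\le(m_d(q)+\eta)\Per_\Omega(P)+C(w)\delta .
\]
Letting $\delta\to0$ and then $\eta\to0$ completes the proof of parts 1 and 2 of Theorem \ref{gamma}.

\medskip\noindent\emph{Step 2. The case $q>q_c$.} There are a box $B\ni0$ and $w\in H^1(B)$ with $\cF_1[w;B]<0$. Choose a closed ball in $\Omega\setminus\partial P$ with center $x_0$, and let $s_0$ be the value of $u$ in it. Let $B_j\supset B$ be a box made of $j^d$ reflected copies of $B$. Set $w_j:=\zeta w+(1-\zeta)s_0$, where $0\le\zeta\le1$, $|\nabla\zeta|\le C$, $\zeta=0$ on $\partial B_j$, and $\zeta=1$ on the $(j-2)^d$ inner copies. By \eqref{conv} and \eqref{sub}, for large $j$,
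\[
\cF_1[w_j;B_j]\le(j-2)^d\cF_1[w;B]+Cj^{d-1}\le-cj^d .
\]
If $\eps j$ is small, we may replace $\varphi_\eps$ by $w_j((x-x_0)/\eps)$ in $x_0+\eps B_j$. The resulting function $u_\eps$ satisfies
\[
\cF_\eps[u_\eps]\le C-c\,\eps^{d-1}j^d,\qquad\|u_\eps-\varphi_\eps\|_{L^2}^2\le C(\eps j)^d .
\]
The choice $j\sim\eps^{-1+1/(2d)}$ gives $u_\eps\to u$ and $\cF_\eps[u_\eps]\to-\infty$. Taking $\eps j$ close to a small constant gives $\inf\cF_\eps\le-c/\eps$. Finally, $\cF_{\eps_n}[u_n]\le-c/\eps_n$ implies $\eps_n\cN_{\eps_n}[u_n]\ge c$. By \eqref{N0}, no subsequence of $\{u_n\}$ converges in $L^2(\Omega)$. \qed

\section{Dependence on the Dimension}

\begin{proof}[Proof of Theorem \ref{dim}, part 1]
For $q\le0$ the symbol $a_q(\xi)=-q\xi^2+\xi^4/(1+\xi^2)$ increases with $|\xi|$. Thus \eqref{spec} and Parseval's identity in $x'$ give $\cF_1[u;B'\times I]\ge\int_{B'}\cF_1[u(x',\cdot);I]\,dx'$. Hence $m_d(q)\ge m_1(q)$.
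\end{proof}

For the rest of the section $0<q<1$. Define $k>0$ and $\mu$ by $\alpha(1+k^2)^2=1$ and $\mu:=\alpha k^4=(1-\sqrt\alpha)^2$. Then
\begin{equation}\label{square}
a_q(\xi)+\mu=\alpha\,\frac{(\xi^2-k^2)^2}{1+\xi^2}.
\end{equation}

We first show that a high barrier reduces the sign of the energy to a problem with a single well. Let $\omega(s):=\max\{|s|,1/2\}-1$. For a continuous function $V\ge0$, let $\cG_q[w;B]$ denote $\cF_1[w;B]$ with $V$ in place of $W$.

\begin{proposition}\label{barrier}
There is $M(q)>0$, independent of $d$, with the following property. Assume that $W\ge V\circ\omega+M(q)\beta$, and that $\cG_q[w;B]\ge0$ for all boxes $B\subset\R^d$ and all $w\in H^1(B)$. Then $q\le q_c(d)$ and $m_d(q)\ge1$.
\end{proposition}

\begin{proof}
Let $\Theta(s)$ be the truncation of $s$ at $\pm1/2$, so that $|s-\Theta(s)|=\omega(s)+1/2$. The difference of $s-\Theta(s)$ and $t-\Theta(t)$ has modulus $|\omega(s)-\omega(t)|$ unless these numbers have opposite signs. In that case $|\Theta(s)-\Theta(t)|=1$. Hence, for all $s,t$,
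\begin{align*}
(s-t)^2-(\omega(s)-\omega(t))^2&\le C|\Theta(s)-\Theta(t)|(1+s^2+t^2)\\
&\le C\big(|\Theta(s)-\Theta(t)|+(|s|-2)_+^2+(|t|-2)_+^2\big).
\end{align*}
Extend $u\in H^1(B)$ by reflection, with period cell $\Pi$ made of $2^d$ copies of $B$. Then
\[
2^d\cN_1[u;B]=\frac12\int_{\R^d}G(z)\int_\Pi|u(x+z)-u(x)|^2\,dx\,dz,
\]
where $G\ge0$ is the fundamental solution of $\mathbf 1-\Delta$. Its one-dimensional marginals are $\frac12e^{-|t|}$, so $\int G=1$ and $\int G(z)|z\cdot p|\,dz=|p|$. Consequently, with $C$ independent of $d$,
\[
\cN_1[u;B]\le\cN_1[\omega(u);B]+C\int_B\big(|\nabla\Theta(u)|+(|u|-2)_+^2\big)dx .
\]
Almost everywhere, $|\nabla u|^2=|\nabla\omega(u)|^2+|\nabla\Theta(u)|^2$ and
\[
(C+1)|\nabla\Theta(u)|\le\alpha|\nabla\Theta(u)|^2+\frac{(C+1)^2}{4\alpha}\chi_{\{|u|<1/2\}} .
\]
For large $M(q)$ we conclude that $\cF_1[u;B]\ge\cG_q[\omega(u);B]+\int_B|\nabla\Theta(u)|\,dx$. Both assertions follow.
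\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
For $q=2\sqrt c-c$ we have $\mu=c$. By \eqref{spec} and \eqref{square}, Proposition \ref{barrier} applies with $V(w)=cw^2$. Conversely, at any parameter $q'>q$ the function $1+t\cos kx_1$ has negative energy on $(0,\pi/k)^d$ for small $t>0$. So $q_c(d)=q$.
\end{proof}

Let $V$ be smooth, with $cw^2\le V(w)\le Cw^2$ for some $c,C>0$. For every $M>0$ there is an even regular $W$ such that
\begin{equation}\label{WV}
W\ge V\circ\omega+M\beta,\qquad W(1+w)=V(w)\quad\text{for }|w|\le1/4 .
\end{equation}
Indeed, it suffices to take $W$ large enough away from the wells and equal to a multiple of $s^2$ for large $|s|$.

\begin{proof}[Proof of Theorem \ref{dim}, part 2]
For a small $\gamma>0$, to be fixed in terms of $q$ only, let
\[
V(w):=(\mu+\gamma^2)w^2+\gamma(1-\cos8\pi w).
\]
By \eqref{square} there is $\delta\in(0,\alpha)$ with $a_q(\xi)+\mu+\gamma^2\ge\delta\xi^2$ for all $\xi$. Thus $\cG_{q+\delta}\ge0$ in every dimension. Take $W$ as in \eqref{WV} with $M=M(q+\delta)$. Then $q<q_c(d)$ and $m_d(q)>0$ for all $d$. It remains to prove $m_2(q)<m_1(q)$. We show that a one-dimensional minimizer has an almost sinusoidal tail, which is unstable under a transversal modulation. Set $\tau:=\gamma^{-1/2}$ and $\ell:=\gamma^{-1/3}$.

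\medskip\noindent\emph{Step 1. One-dimensional minimizers.} Let $I:=(-T,T)$ with $T$ large. Since $\cF_1\ge c\cA_1$ on intervals and $\cN_1$ is continuous in $L^2$, there is a minimizer $u$ of $\cF_1[\cdot;I]$ with $u(\pm T)=\pm1$. By \eqref{sub}, its energy $e_T$ decreases to $m_1(q)$ as $T\to\infty$. With $v:=(\mathbf 1-\Delta)^{-1}u$,
\begin{equation}\label{EL}
\alpha u''=\tfrac12W'(u)-(u-v),\qquad v''=v-u .
\end{equation}
The integral of $W(u)+u'^2+(u-v)^2+v'^2$ over $I$ is bounded uniformly in $T$. Hence it is $o(1)$, as $T\to\infty$, on some interval $J\subset I$ of length $\tau$. On $J$ the functions $u$ and $v$ are uniformly $o(1)$-close to the same well. Replacing $u(t)$ by $-u(-t)$ if necessary, we may take this well to be $1$. By \eqref{EL} and interpolation, $u'$ and $v'$ are also uniformly $o(1)$ on $J$.

\medskip\noindent\emph{Step 2. The tail.} In this step and the next, constants depend only on $q$. We introduce complex amplitudes, as in the method of averaging. Let
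\begin{gather*}
w:=u-1,\qquad y:=v-1,\qquad p:=y''+k^2y=(1+k^2)y-w,\\
Y:=e^{-ikt}(y-iy'/k),\qquad P:=e^{-ikt}(p-ip'/k),\qquad\varrho:=(1+k^2)|Y|+|P| .
\end{gather*}
Then $\varrho$ is continuous, $\varrho\ge|w|$, and $\varrho(-T)\ge2$. For large $T$ we have $\varrho<1/8$ on $J$. Let $t_0$ be the last point to the left of $J$ with $\varrho(t_0)=1/8$. Then $|w|\le\varrho\le1/8$ on $[t_0,t_0+\tau]$.

On this interval, \eqref{EL} and the definitions of $k$ and $\mu$ give
\[
\alpha(p''+k^2p)=-\gamma^2w-4\pi\gamma\sin8\pi w .
\]
Since $P'=-\frac ike^{-ikt}(p''+k^2p)$, we get $|P-P(t_0)|\le C\gamma\tau=C/\tau$. Moreover,
\[
Y'=-\frac ike^{-ikt}p=-\frac i{2k}\big(P+\overline Pe^{-2ikt}\big).
\]
Integrating over $[t_0,t_0+\tau]$ and using that $Y$ and $P$ are bounded, we find $\tau|P(t_0)|\le C$. So $|P|+|Y'|\le C/\tau$ on the whole interval. Since $\ell/\tau=\gamma^{1/6}$ and $w=\operatorname{Re}\big(((1+k^2)Y-P)e^{ikt}\big)$, there is $\theta\in\R$ with
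\begin{equation}\label{tail}
\big|w(t)-\tfrac18\cos(kt+\theta)\big|\le C\gamma^{1/6}\qquad\text{for }t_0\le t\le t_0+\ell .
\end{equation}

\medskip\noindent\emph{Step 3. The modulation.} Fix a nonzero $\phi\in C_c^\infty((0,1);[0,1])$. On $B:=B'\times I$, with $B':=(0,\pi/k)$, let
\[
\psi(x_1,t):=\tfrac18\,\phi\Big(\frac{t-t_0}\ell\Big)\cos kx_1 .
\]
Then $u+\psi$ is admissible for $m_2(q)$, and $|w+\psi|\le1/4$ on the support of $\psi$. Since $\psi$ has mean zero in $x_1$, all quadratic cross terms between $u$ and $\psi$ vanish. By \eqref{spec}, \eqref{square} and the identity $(\Delta+k^2)\psi=\partial_t^2\psi$,
\[
\cF_1[u+\psi;B]-|B'|e_T\le\int_B\big(\alpha|\partial_t^2\psi|^2+\gamma^2\psi^2\big)+\gamma\int_B\big(\cos8\pi w-\cos8\pi(w+\psi)\big).
\]
The first integral is at most $C(\ell^{-3}+\gamma^2\ell)\le C\gamma$.

Let $J_0(s)=\frac1\pi\int_0^\pi\cos(s\cos x)\,dx$ be the Bessel function. We integrate first in $x_1$, and then use \eqref{tail} and average in $t$. The last term becomes
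\[
\gamma|B'|\int_{t_0}^{t_0+\ell}\cos(8\pi w)\Big(1-J_0\Big(\pi\phi\Big(\frac{t-t_0}\ell\Big)\Big)\Big)dt
=\gamma^{2/3}|B'|\Big(J_0(\pi)\int_0^1\big(1-J_0(\pi\phi(s))\big)ds+o(1)\Big),
\]
where $o(1)\to0$ as $\gamma\to0$, uniformly in $t_0$, $\theta$ and $T$. We have $J_0(s)<1$ for $s\neq0$. Also $J_0(\pi)<0$, because $\pi$ lies between the first two positive zeros of $J_0$. So we can fix $\gamma$ such that $m_2(q)\le e_T-c\gamma^{2/3}$ for all large $T$, with $c>0$ independent of $T$. Letting $T\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}, part 3]
We use the classical fact that a cubic term is resonant with hexagons but not with stripes (see \cite{CH}). Let $h\in C_c^\infty(\R)$ be odd, with $h(w)=w^3$ for $|w|\le1/4$. For small $\gamma>0$ let
\[
V(w):=\mu w^2+\gamma\big(\tfrac1{24}w^2-h(w)\big).
\]

In dimension one, extend $w\in H^1(I)$ by reflection and work on a period cell. Let $\mathcal Q$ be the quadratic form with symbol \eqref{square}, evaluated at $w$, and let $\tilde w:=w(\cdot+\pi/k)$. Since $|1+e^{i\pi\xi/k}|^2\le C(a_q(\xi)+\mu)$, we have $\|w+\tilde w\|_{L^2}^2\le C\mathcal Q$. As $h$ is odd and $|h'(s)|\le C|s|$,
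\[
2\int h(w)=\int\big(h(w)-h(-\tilde w)\big)\le C\|w\|_{L^2}\mathcal Q^{1/2}.
\]
For small $\gamma$ it follows that
\[
\cG_q[w]\ge\frac12\mathcal Q+\frac\gamma{48}\|w\|_{L^2}^2\ge\delta\|w'\|_{L^2}^2
\]
with some $\delta\in(0,\alpha)$ independent of $I$ and $w$. Take $W$ as in \eqref{WV} with $M=M(q+\delta)$. Proposition \ref{barrier} gives $q_c(1)\ge q+\delta$.

In dimension two, on $B:=(0,2\pi/k)\times(0,2\pi/(\sqrt3k))$ let
\[
w:=\frac1{12}\Big(\cos kx_1+2\cos\frac{kx_1}2\cos\frac{\sqrt3kx_2}2\Big).
\]
This is a Neumann eigenfunction with eigenvalue $k^2$, and $|w|\le1/4$. The means of $w^2$ and $w^3$ are $\frac32\,12^{-2}$ and $\frac32\,12^{-3}$. By \eqref{spec} and \eqref{square},
\[
\cF_1[1+w;B]=\gamma\Big(\frac1{24}-\frac1{12}\Big)\int_Bw^2\,dx<0 .
\]
Hence $q_c(d)\le q_c(2)<q$ for all $d\ge2$.
\end{proof}

\end{document}
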